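\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HB}{\mathbf{H}}
\newcommand{\PB}{\mathbf{P}}
\newcommand{\eu}{\mathbf{eu}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\mg}{\mathfrak{m}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\an}{\mathrm{an}}
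\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\KZ}{KZ}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{abstract}
We prove that the inverse Serre functor of category $\OC$ for a rational Cherednik algebra is categorically diagonalizable, for every complex reflection group $W\subset GL(V)$ and every parameter. The proof rests on a topological formula: the Serre functor is the compactly supported cohomology of a constructible sheaf of exact functors on $V/W$. The eigenmaps are obtained by integrating over the strata of $V/W$. As a consequence, the Ext groups twisted by all powers of the Serre functor form a finitely generated module over a polynomial ring in at most $\dim V+1$ eigenmaps.
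\end{abstract}

\title{Categorical diagonalization for complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

In this paper we construct eigenmaps by topology. In the theory of categorical diagonalization of Elias and Hogancamp \cite{EH1}, an invertible functor $F$ is compared with its eigenvalues by natural transformations $\alpha_k\colon \lambda_k\to F$ out of shifts of the identity. If the shifts are distinct and the tensor product of the cones of the $\alpha_k$ vanishes, their theorem produces a complete system of projectors onto the eigencategories of $F$. The eigenmaps are the input, and the theory does not say where to find them. In its main application, the full twist in type $A$, they are extracted from a computation of link homology \cite{EH2}.

On the BGG category $\OC$ the full twist is the inverse of the Serre functor. This description makes sense for any complex reflection group $W\subset GL(V)$, once one uses category $\OC$ of the rational Cherednik algebra. Our main result, Theorem \ref{thm:main}, says that the inverse Serre functor of this category is always diagonalizable. The eigenvalue on modules with support of codimension $k$ is the shift $[-2k]$.

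Here is the idea. To a point $x\in V/W$ is attached the exact functor $\Ind_x\Res_x$ of parabolic restriction followed by induction. These functors are the stalks of a constructible sheaf, and we show that the Serre functor is the complex of compactly supported cochains of this sheaf, up to a shift. The closure of a stratum of $V/W$ is a complex variety, so it has a fundamental class. Integrating a cochain over this class gives a natural transformation from the Serre functor to a shift of the identity. These are the eigenmaps.

\subsection{Structure of the paper}
Part 1 states the results, works out an example, and discusses earlier work. Part 2 contains the proofs. In \S\ref{sec:background} we list the known facts that we use. In \S\ref{sec:serre} we prove the formula for the Serre functor. In \S\ref{sec:eigenmaps} we construct the eigenmaps, and in \S\ref{sec:diag} we prove the diagonalization theorem. Finally, \S\ref{sec:period} treats finite generation and periodicity.

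\part{Extended Introduction}

\section{Summary of the results}\label{sec:summary}

\subsection{The Serre functor as a full twist}
Let $V$ be a complex vector space of dimension $r$, let $W\subset GL(V)$ be a finite group generated by reflections, and let $c$ be a conjugation invariant complex valued function on the set of reflections. We impose no condition on $c$. Let $\OC=\OC_c(W,V)$ be category $\OC$ of the rational Cherednik algebra.

Fix a projective generator $P$ and put $A=\End(P)$. The functor $\Hom(P,-)$ identifies $\OC$ with the category of finite dimensional right $A$-modules. Since $A$ has finite global dimension, $D^b(\OC)$ has a Serre functor
\[
\Se=-\otimes^L_A A^*,\qquad \Hom(M,N)^*\cong\Hom(N,\Se M).
\]
We put $F=\Se^{-1}$. Functors such as $\Se$ and $F$ are regarded as objects of the derived category of $A$-bimodules, whose monoidal identity is $\one=A$.

The variety $Y=V/W$ is stratified by the conjugacy class of the stabilizer. The support of an object of $\OC$ is a closed union of strata. Let $\OC_k\subset \OC$ consist of the modules whose support has codimension at least $k$, and let $D_k\subset D^b(\OC)$ consist of the complexes with cohomology in $\OC_k$. Put
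\[
I=\{k \mid \OC_k\neq\OC_{k+1}\}\subset\{0,\dots,r\}.
\]
Thus $I$ is the set of codimensions of supports of simple modules.

\subsection{Categorical diagonalization}
We use the terminology of \cite[\S6]{EH1}. A finite family of maps $\alpha_k\colon\lambda_k\to F$ is a \emph{saturated collection of eigenmaps} if every tensor product of the cones $\Cone(\alpha_k)$ in which each cone occurs is zero, and no proper subfamily has this property. A \emph{diagonalization} consists in addition of nonzero, mutually orthogonal idempotent objects $\PB_k$, such that $\one$ is an iterated cone of the $\PB_k$ and
\[
\Cone(\alpha_k)\otimes\PB_k\cong0\cong\PB_k\otimes\Cone(\alpha_k).
\]
It is \emph{tight} if, in every module category, $\PB_k$ fixes exactly the objects killed by $\Cone(\alpha_k)$.

\begin{theorem}\label{thm:main}
For all $W$ and $c$ there are morphisms $\alpha_k\colon\one[-2k]\to F$, $k\in I$, in the derived category of $A$-bimodules, with the following properties.
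\begin{enumerate}
\item $\Cone(\alpha_k)$ sends $D_k$ into $D_{k+1}$.
\item The $\alpha_k$ form a saturated collection of eigenmaps for $F$.
\item They belong to a tight diagonalization $\{(\PB_k,\alpha_k)\}_{k\in I}$ of $F$ in the bounded above derived category of bimodules.
\end{enumerate}
\end{theorem}

The map $\alpha_k$ is a sum of maps $\alpha_Z$, one for each stratum $Z$ of codimension $k$. The map $\alpha_Z$ alone has property (1) on complexes supported on the closure of $Z$. So the eigenmaps also distinguish strata with coincident eigenvalues.

\subsection{The Serre functor as a complex of cochains}
Let $j\colon Y^\circ\to Y$ be the open stratum. The Knizhnik--Zamolodchikov functor sends $P$ to a local system $\KZ(P)$ on $Y^\circ$. Put
\[
\FC=j_*\,\mathcal{E}nd(\KZ(P)),
\]
where $j_*$ is not derived. This is a constructible sheaf of $A$-bimodules. Its stalk at $x$ is the bimodule which represents $\Ind_x\Res_x$.

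\begin{theorem}\label{thm:serre}
The sheaf $\FC[r]$ is the intersection complex of the local system $\mathcal{E}nd(\KZ(P))$, and
\[
A^*\cong R\Gamma_c(Y,\FC)[2r]
\]
in the derived category of $A$-bimodules.
\end{theorem}

\subsection{Example: the group of order two}
Let $W=\Z/2$ and $c=1/2$. Then $\OC$ is the principal block of the BGG category for $\mathfrak{sl}_2$. The Hecke algebra is $H=\C[g]/(g-1)^2$, and we may take $\KZ(P)$ to be $T=\C\oplus H$. Cut $Y=\C$ into the origin, an open ray, and the rest. Theorem \ref{thm:serre} becomes
\[
\Se\cong\Big(A\longrightarrow\End_\C(T)\xrightarrow{\ \phi\,\mapsto\, g\phi g^{-1}-\phi\ }\underline{\End_\C(T)}\Big),
\]
with the underlined term in degree zero. The bimodule $\End_\C(T)$ represents the wall-crossing functor, so this is the familiar three term complex of the inverse full twist. Evaluation at the origin is the projection $\Se\to\one[2]$ to the first term. Integration over $Y$ is the map $\Se\to\one$ given on the last term by the transfer $\End_\C(T)\to\End_H(T)=A$. These correspond to the two eigenmaps in the running example of \cite{EH1}.

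\subsection{Periodicity}
For $M,N\in D^b(\OC)$ put
\[
\Gamma(M,N)=\bigoplus_{m\geq0}\ \bigoplus_{i\in\Z}\Hom(\Se^mM,N[i]).
\]
The next theorem says that $F$ behaves like an ample line bundle on a variety which is finite over the projective space of dimension $|I|-1$.

\begin{theorem}\label{thm:fg}
The polynomial ring $\C[z_k\mid k\in I]$, with $z_k$ in bidegree $(m,i)=(1,2k)$, acts on $\Gamma(M,N)$, naturally in $M$ and $N$. If $M\in D_k$, then $\Gamma(M,N)$ is finitely generated over $\C[z_l\mid l\in I,\ l\geq k]$.
\end{theorem}

In particular the series $\sum_{m,i} u^mt^i\dim\Hom(\Se^mM,N[i])$ is rational, with denominator $\prod_{k\in I}(1-ut^{2k})$. The ratios $z_l/z_k$ act as periodicity maps on the subquotient $D_k/D_{k+1}$; see Corollary \ref{cor:period}.

\subsection{Connections to previous work}
The identification of the Serre functor of the BGG category with a full twist is due to Beilinson, Bezrukavnikov and Mirkovi\'c \cite{BBM} and to Mazorchuk and Stroppel \cite{MS}. The latter paper also describes the Serre functor of the Cherednik category by coapproximation functors. Elias and Hogancamp \cite{EH2} diagonalized the full twist for Soergel bimodules of type $A$. Mazorchuk \cite{Ma} constructed Calabi--Yau objects in the BGG category, each with a natural transformation from $\Se$ to a shift of the identity which is invertible on that object. The reading of a saturated collection of eigenmaps as a map to projective space is due to Gorsky, Negu\c{t} and Rasmussen \cite{GNR}.

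For Cherednik algebras the closest result is Losev's theorem that Ringel duality, the analogue of the half twist, is a perverse equivalence for the filtration by supports \cite{Lo2}. This is a triangularity statement. It predicts the eigenvalues in Theorem \ref{thm:main}, but it does not provide natural transformations on the whole category.

Theorem \ref{thm:serre} is modelled on the complex of Deligne and Lusztig \cite{DL} for Alvis--Curtis duality. Relations between dualities of that kind and Serre functors are known in other settings, see \cite{GY}. Our transfer maps come from Higman's theory, in the form given by Brou\'e \cite{Br}.

\begin{remark}
For suitable $W$ and $c$, the category $\OC$ is the module category of a $q$-Schur algebra or a cyclotomic $q$-Schur algebra \cite{Ro}, or a sum of blocks of a parabolic BGG category of type $A$ \cite{GL}. Theorem \ref{thm:main} therefore applies to all of these. It does not address the conjecture of \cite{EH1} on Soergel bimodules of other finite Coxeter groups, which concerns a different category.
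\end{remark}

\part{Diagonalization of the Serre Functor}

\section{Cherednik algebras and Hecke algebras}\label{sec:background}

\subsection{Conventions}
For a reflection $s\in W$, let $\ell_s\in V^*$ be an equation of its hyperplane, and let $V^\reg$ be the complement of these hyperplanes. The rational Cherednik algebra $\HB=\HB_c(W,V)$ is the subalgebra of $\mathcal D(V^\reg)\rtimes W$ generated by $\C[V]$, $W$, and the Dunkl operators
\[
y=\partial_y+\sum_sc_s\frac{\ell_s(y)}{\ell_s}(s-1),\qquad y\in V.
\]
It has a filtration with associated graded algebra $\C[V\oplus V^*]\rtimes W$, so it is Noetherian of finite global dimension. Let $x_i\in V^*$ and $y_i\in V$ be dual bases. The element $\eu=\sum x_iy_i-\sum c_ss$ satisfies $[\eu,f]=\sum x_i\partial_if$ for $f\in\C[V]$.

Category $\OC$ consists of the $\HB$-modules which are finitely generated over $\C[V]$ and on which the $y_i$ act locally nilpotently. The categories attached to $(W,V)$ and $(W,V/V^W)$ are canonically equivalent, and we write $\OC(W)$ for either.

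We fix a $W$-invariant Hermitian form on $V$, and let $\pi\colon V\to Y$ be the quotient map. Sheaves are taken in the classical topology. For $x\in V$, the stabilizer $W_x$ is a reflection group, to which we restrict $c$. Put $V_x=V/V^{W_x}$. The stratum through $\pi(x)$ is smooth and connected, of codimension $\dim V_x$.

\subsection{Category $\OC$ and its restriction functors}
We use the following known facts.

\begin{enumerate}
\item[(F1)] \cite{GGOR} The category $\OC$ is a highest weight category, with standard modules $\Delta(E)=\C[V]\otimes E$ for $E\in\mathrm{Irr}\,W$. Thus the $\Delta(E)$ generate $D^b(\OC)$, and projective objects have standard filtrations and are free over $\C[V]$. The element $\eu$ acts locally finitely on objects of $\OC$. All finite dimensional $\HB$-modules lie in $\OC$.

\item[(F2)] \cite[Proposition 4.4]{Et1} For $M,N\in\OC$ one has $\Ext^i_\OC(M,N)=\Ext^i_\HB(M,N)$ for all $i$.

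\item[(F3)] \cite[Theorems 5.14 and 5.16]{GGOR}, \cite{Et2} Let $\KC(W)$ be the category of local systems on $V^\reg/W$ whose monodromy factors through the Hecke algebra $H$ of $W$ with the parameters determined by $c$. Taking flat sections defines an exact quotient functor $\KZ\colon\OC\to\KC(W)$. It is fully faithful on projective objects.

\item[(F4)] \cite[\S3]{BE}, \cite{Lo1} For $x\in V$ there are exact biadjoint functors $\Res_x\colon\OC(W)\to\OC(W_x)$ and $\Ind_x\colon\OC(W_x)\to\OC(W)$. In particular both preserve projective objects. The completion of $\HB$ along the orbit $Wx$ is Morita equivalent to the completion of $\HB_c(W_x,V)$ at $0$. This equivalence carries the completion of $M$ along $Wx$ to the completion of $\Res_xM$ at $0$. Thus $\Res_xM\ne0$ if and only if $x$ lies in the support of $M$.
\end{enumerate}

Let $U$ be a small ball centered at $x$. The inclusion of $U\cap V^\reg$ in the regular locus of $(W_x,V)$ is a homotopy equivalence. So restriction to $(U\cap V^\reg)/W_x$ defines an exact functor $R_x\colon\KC(W)\to\KC(W_x)$. In terms of Hecke algebras it is restriction to a parabolic subalgebra. Let $R_x^+$ be its right adjoint, which is coinduction.

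\begin{enumerate}
\item[(F5)] \cite[\S1.2 and \S2]{Sh} The functor $R_x^+$ is exact, so $R_x$ preserves projective objects. Moreover $\KZ\circ\Res_x\cong R_x\circ\KZ$ and $\KZ\circ\Ind_x\cong R_x^+\circ\KZ$.
\end{enumerate}

\begin{lemma}\label{lem:resS}
Let $\Se_x$ be the Serre functor of $D^b(\OC(W_x))$. Then $\Res_x\circ\,\Se\cong\Se_x\circ\Res_x$. In particular, $\Se$ and $F$ preserve each $D_k$.
\end{lemma}

\begin{proof}
By biadjointness,
\[
\Hom(N,\Res_x\Se M)\cong\Hom(M,\Ind_xN)^*\cong\Hom(\Res_xM,N)^*\cong\Hom(N,\Se_x\Res_xM),
\]
naturally in $M$ and $N$.
\end{proof}

\subsection{Symmetrizing traces}\label{subsec:traces}
Brou\'e, Malle and Michel \cite[\S2]{BMM} showed that the generic Hecke algebra of an irreducible $W$ has at most one symmetrizing trace $t$ which specializes to the usual trace of the group algebra and satisfies
\[
t(b^{-1})^\vee=t(b\boldsymbol\pi)/t(\boldsymbol\pi)
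\]
for all braids $b$. Here $\vee$ inverts the parameters, and $\boldsymbol\pi$ is the central braid $\theta\mapsto e^{2\pi i\theta}v$. The proof that this trace exists for all $W$ was completed by Chavli, Chlouveraki, Pfeiffer and Psaromiligkos \cite{CCPP}. For reducible $W$ we take the tensor product of the traces of the irreducible factors.

Specializing, we see that $H$ is a symmetric algebra, so projective and injective objects of $\KC(W)$ coincide. For a projective $Q\in\KC(W)$, let $t_Q\colon\End(Q)\to\C$ be the Hattori--Stallings trace followed by $t$. These forms have the following properties.

\begin{enumerate}
\item[(T1)] For projective $Q,Q'$ and maps $f\colon Q\to Q'$ and $g\colon Q'\to Q$, one has $t_Q(gf)=t_{Q'}(fg)$.
\item[(T2)] For projective $Q$ and any $N$, the pairing $(g,f)\mapsto t_Q(gf)$ between $\Hom(N,Q)$ and $\Hom(Q,N)$ is perfect.
\item[(T3)] The forms do not depend on the base point. A linear automorphism of $V$ which carries one reflection group and its parameter to another induces an equivalence of the categories $\KC$ which preserves the forms.
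\end{enumerate}

The first two hold for any symmetric algebra. The third follows from uniqueness, since a change of base point and a linear automorphism both preserve the conditions that characterize $t$.

\section{The Serre functor as a complex of cochains}\label{sec:serre}

In this section we prove Theorem \ref{thm:serre}. For projective objects $Q',Q\in\OC$ put
\[
\LC(Q',Q)=\mathcal Hom(\KZ(Q'),\KZ(Q)),\qquad\FC(Q',Q)=j_*\LC(Q',Q).
\]
Thus $\FC=\FC(P,P)$. By (F3), (F4) and (F5), there are isomorphisms
\begin{equation}\label{eq:stalk}
\FC(Q',Q)_{\pi(x)}=\Hom(R_x\KZ(Q'),R_x\KZ(Q))\cong\Hom(\Res_xQ',\Res_xQ),
\end{equation}
natural in $Q'$ and $Q$. A neighborhood of $\pi(x)$ is the product of a ball in $V^{W_x}$ and a neighborhood of $0$ in $V_x/W_x$. On it, $\FC(Q',Q)$ is the pullback of $\FC(\Res_xQ',\Res_xQ)$ from the second factor. In particular $\FC(Q',Q)$ is locally constant on each stratum.

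\subsection{A Poincar\'e lemma}
Let $Q\in\OC$ be projective, and let $Q^\an$ be the corresponding holomorphic vector bundle on $V$. The formula
\begin{equation}\label{eq:leibniz}
y(fq)=f\,yq+(\partial_yf)\,q+\sum_sc_s\,\ell_s(y)\,\frac{sf-f}{\ell_s}\,sq,
\end{equation}
for holomorphic $f$ and $q\in Q$, makes $\pi_*Q^\an$ a sheaf of $\HB$-modules on $Y$. For $M\in\OC$, choose a finite resolution $M_\bullet$ by finitely generated projective $\HB$-modules, and define a complex of sheaves
\[
\EC(M,Q)=\Hom_\HB(M_\bullet,\pi_*Q^\an).
\]

\begin{lemma}\label{lem:poincare}
The stalk of $\EC(M,Q)$ at $\pi(x)$ is quasi-isomorphic to $\RHom_{\OC(W_x)}(\Res_xM,\Res_xQ)$.
\end{lemma}

\begin{proof}
Let $N$ be the space of germs of sections of $Q^\an$ along $Wx$, and let $\widehat N$ be its completion with respect to the ideal $\mg$ of $Wx$. The stalk is $\RHom_\HB(M,N)$.

We first show that $\RHom_\HB(M,\widehat N/N)=0$. By (F1) it is enough to do so when $M=\Delta(E)$ and $Q$ is replaced by a standard module $\Delta(E')$. The Koszul resolution of $\Delta(E)$ gives the complex
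\[
\Hom_W\big(E,(\widehat N/N)\otimes\Lambda^\bullet V^*\big),\qquad d=\sum_iy_i\otimes\epsilon_i,
\]
where $\epsilon_i$ is exterior multiplication by $x_i$. Let $\iota_i$ be contraction with $y_i$. Let $\xi_i$ be the germ along $Wx$ which equals $x_i-x_i(x')$ near each $x'\in Wx$. The operator $h=\sum\xi_i\otimes\iota_i$ commutes with $W$, and
\[
dh+hd=\sum_i\xi_iy_i\otimes1+\sum_{i,l}[y_i,\xi_l]\otimes\epsilon_i\iota_l.
\]
By \eqref{eq:leibniz}, each $[y_i,\xi_l]$ is a combination of elements of $W$ with holomorphic coefficients. Let $\theta=\sum\xi_i\partial_i$ be the Euler field centered at the points of $Wx$. For $v\in E'$ we have
\[
\sum_i\xi_iy_i(f\otimes v)=\theta f\otimes v+\sum_sc_s\frac{\ell_s(\xi)}{\ell_s}(sf-f)\otimes sv.
\]
Near $x'$ the coefficient $\ell_s(\xi)/\ell_s$ is $(\ell_s-\ell_s(x'))/\ell_s$. This is holomorphic, whether or not $\ell_s(x')$ vanishes. Hence $dh+hd=\theta+B$, where $B$ is a finite sum of operators, each of which acts on functions by an element of $W$ and then multiplies by a holomorphic matrix.

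Let $f_n$ be the degree $n$ part of the Taylor expansions of a vector valued germ $f$ at the points of $Wx$, and let $|f_n|$ be its supremum on the unit balls about these points. Put $\|f\|_\rho=\sum_n|f_n|\rho^n$. The operator $B$ preserves the $\mg$-adic filtration, and there is a constant $C$ which bounds its norm for all small $\rho$. On germs which vanish to order $n\geq1$, the operator $\theta^{-1}$ has norm at most $1/n$. For $n>C$, the Neumann series therefore shows that $\theta+B$ is invertible on $\mg^nN\otimes\Lambda^\bullet V^*$. It is also invertible on each piece of degree at least $n$ of the associated graded space, hence on $\mg^n\widehat N\otimes\Lambda^\bullet V^*$. Since $\widehat N/N=\mg^n\widehat N/\mg^nN$, our complex has an automorphism which is null-homotopic. So it is acyclic.

Thus the stalk is $\RHom_\HB(M,\widehat N)$. Put $\HB'=\HB_c(W_x,V)$, $M_1=\Res_xM$ and $Q_1=\Res_xQ$, and let $\widehat Q_1$ be the completion of $Q_1$ at $0$. The completed Cherednik algebras are flat over the uncompleted ones, so (F4) gives
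\[
\RHom_\HB(M,\widehat N)\cong\RHom_{\HB'}(M_1,\widehat Q_1).
\]
Now apply the same homotopy for $\HB'$ at the point $0$. There $\theta+B$ preserves the polynomial degree and is invertible in all large degrees. Hence $\RHom_{\HB'}(M_1,\widehat Q_1/Q_1)=0$, and we conclude by (F2).
\end{proof}

\begin{corollary}\label{cor:EF}
If $Q'$ and $Q$ are projective, then $\EC(Q',Q)\cong\FC(Q',Q)$.
\end{corollary}

\begin{proof}
Since $\Res_xQ'$ is projective, Lemma \ref{lem:poincare} shows that $\EC(Q',Q)$ has only one nonzero cohomology sheaf, namely $\EC^0=\Hom_\HB(Q',\pi_*Q^\an)$. Over $Y^\circ$, a section of $\EC^0$ is a flat $W$-equivariant map of vector bundles, so $j^*\EC^0=\LC(Q',Q)$. The adjunction map $\EC^0\to j_*\LC(Q',Q)$ is injective because $Q^\an$ is locally free. By Lemma \ref{lem:poincare} and \eqref{eq:stalk}, the stalks of the two sides have the same finite dimension.
\end{proof}

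\subsection{Vanishing of local cohomology}

\begin{lemma}\label{lem:depth}
Suppose that $V^W=0$ and $r>0$, and let $Q',Q$ be projective. Then $H^i_{\{0\}}(Y,\FC(Q',Q))=0$ for $i\leq r$.
\end{lemma}

\begin{proof}
Since $Q^\an$ is a free sheaf, its local cohomology at $0$ is concentrated in degree $r$. Call it $N$. Then
\begin{equation}\label{eq:loccoh}
R\Gamma_{\{0\}}(Y,\EC(M,Q))\cong\RHom_\HB(M,N)[-r]
\end{equation}
for every $M\in\OC$. By Corollary \ref{cor:EF}, this gives the vanishing for $i<r$. It remains to show that $\Hom_\HB(Q',N)=0$.

Choose a basis of $Q$ over $\C[V]$ which consists of generalized eigenvectors of $\eu$. An element of $N$ is a convergent Laurent series $\sum_{a\in\Z_{<0}^r}x^aq_a$, with the $q_a$ in the span of this basis. The finite sums form the algebraic local cohomology module. Its generalized $\eu$-eigenspaces are finite dimensional, and $N$ embeds $\eu$-equivariantly in their product. So an $\eu$-finite element of $N$ is a finite sum, and is killed by a power of the ideal $(x_1,\dots,x_r)$. It follows that the image $L$ of any map $Q'\to N$ is finite dimensional.

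It is now enough to show that $\Hom_\HB(L,N)=0$ for every finite dimensional $L$. By Lemma \ref{lem:poincare}, the complex $\EC(L,Q)$ is supported at $0$, with stalk $\RHom_\HB(L,Q)$. So \eqref{eq:loccoh} gives
\[
\Hom_\HB(L,N)\cong\Ext^r_\HB(L,Q).
\]
Passing to the associated graded algebra $\C[V\oplus V^*]\rtimes W$, one sees that $\RHom_\HB(L,\HB)\cong L'[-2r]$ for a finite dimensional right module $L'$. Therefore
\[
\RHom_\HB(L,Q)\cong L'\otimes^L_\HB Q[-2r]\cong\RHom_\HB(Q,(L')^*)^*[-2r].
\]
The module $(L')^*$ lies in $\OC$ and $Q$ is projective, so by (F2) this complex is concentrated in degree $2r$. Since $2r\neq r$, we are done.
\end{proof}

\subsection{The proof of the formula}

\begin{proof}[Proof of Theorem \ref{thm:serre}]
Let $i\colon Z\to Y$ be a stratum of codimension $k>0$. The complex $i^*\FC$ is a sheaf, so it lives in degrees less than $k$. By the local product structure, and Lemma \ref{lem:depth} for $(W_x,V_x)$, the complex $i^!\FC$ lives in degrees greater than $k$. These conditions characterize the intersection complex \cite[2.1.9]{BBD}. This proves the first claim.

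The trace pairing identifies $\LC=\mathcal End(\KZ(P))$ with its dual. Hence $\FC[r]$ is Verdier self-dual, and
\[
H^n_c(Y,\FC)\cong H^{2r-n}(Y,\FC)^*.
\]
The sheaf $\FC$ is locally constant on the orbits of the contracting action of $\mathbb R_{>0}$ on $Y$. So $R\Gamma(Y,\FC)$ is the stalk at $0$, which is $A$, placed in degree zero. Thus $R\Gamma_c(Y,\FC)$ is concentrated in degree $2r$.

The complement of $Y^\circ$ has real codimension at least two. By Poincar\'e duality on $Y^\circ$,
\[
H_c^{2r}(Y,\FC)=H^{2r}_c(Y^\circ,\LC)\cong H^0(Y^\circ,\LC)^*=A^*.
\]
This is an isomorphism of bimodules, because the trace pairing is associative and symmetric.
\end{proof}

\begin{corollary}\label{cor:SM}
Let $M\in\OC$ and $\FC_M=M\otimes_A\FC$. The stalk of $\FC_M$ at $\pi(x)$ is $\Hom(\Res_xP,\Res_xM)$, and
\[
\Se M\cong R\Gamma_c(Y,\FC_M)[2r].
\]
In particular, if $M$ is supported at $0$, then $\Se M\cong M[2r]$.
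\end{corollary}

\begin{proof}
Composition defines a map $M\otimes_A\End(\Res_xP)\to\Hom(\Res_xP,\Res_xM)$. It is an isomorphism for $M=P$. The source is right exact in $M$ and the target is exact, so it is always an isomorphism. This also shows that the stalks of $\FC$ are flat as left $A$-modules. Now apply the projection formula to Theorem \ref{thm:serre}. If $M$ is supported at $0$, then $\FC_M$ is a skyscraper sheaf with stalk $M$.
\end{proof}

\section{Construction of the eigenmaps}\label{sec:eigenmaps}

To integrate a cochain over a stratum $Z$, we need a map from $\FC|_Z$ to a constant sheaf. It is provided by the transfer.

\subsection{Transfer maps}
Fix $x\in V$. Write $R=R_x$, and let $t$ and $t'$ denote the forms of \S\ref{subsec:traces} for $W$ and $W_x$.

\begin{lemma}\label{lem:transfer}
Let $M,N\in\KC(W)$. For each $\phi\colon RM\to RN$ there is a unique morphism $\tr_x(\phi)\colon M\to N$ such that
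\begin{equation}\label{eq:transfer}
t_Q(g\circ\tr_x(\phi)\circ f)=t'_{RQ}(Rg\circ\phi\circ Rf)
\end{equation}
for all projective $Q$ and all $f\colon Q\to M$ and $g\colon N\to Q$. It has the following properties.
\begin{enumerate}
\item $\tr_x(Ra\circ\phi\circ Rb)=a\circ\tr_x(\phi)\circ b$ for morphisms $a,b$ in $\KC(W)$.
\item If $N$ is a direct summand of $R_x^+N_1$ for some $N_1\in\KC(W_x)$, then $\Id_N=\tr_x(\phi)$ for some $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $f\colon Q\to M$, property (T2) provides a unique $f'\colon Q\to N$ such that $t_Q(gf')$ equals the right side of \eqref{eq:transfer} for all $g$. By (T1), the assignment $f\mapsto f'$ is natural in the projective object $Q$. So it is composition with a unique morphism $M\to N$. Property (1) follows from uniqueness.

For (2) we may assume, by (1), that $N=R_x^+N_1$. Let $\varepsilon\colon RN\to N_1$ be the counit, so that $f\mapsto\varepsilon\circ Rf$ is a bijection $\Hom(Q,N)\to\Hom(RQ,N_1)$. Given $g\colon N\to Q$, property (T2) for $RQ$ provides a unique $g'\colon N_1\to RQ$ such that
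\[
t_Q(gf)=t'_{RQ}(g'\circ\varepsilon\circ Rf)\qquad\text{for all }f\colon Q\to N.
\]
By (T1), the assignment $g\mapsto g'$ is natural in $Q$. The functors $\Hom(N,-)$ and $\Hom(N_1,R(-))$ are left exact, and projective objects are the same as injective ones. So this assignment extends to a natural transformation on all of $\KC(W)$. By Yoneda's lemma, $g'=Rg\circ\eta$ for some $\eta\colon N_1\to RN$. Then $\tr_x(\eta\varepsilon)=\Id_N$.
\end{proof}

Taking $M=N=\KZ(P)$, we get a map of bimodules $\tr_x\colon\FC_{\pi(x)}\to A$.

\begin{proposition}\label{prop:transfer}
Let $Z$ be a stratum. The maps $\tr_x$, for $\pi(x)\in Z$, are the stalks of a morphism $\tr_Z$ from $\FC|_Z$ to the constant sheaf $A$. Their common image is a two-sided ideal $J_Z\subset A$, and
\[
\Res_x(M/MJ_Z)=0\qquad\text{for all }M\in\OC\text{ and }\pi(x)\in Z.
\]
\end{proposition}

\begin{proof}
An element $w\in W$ carries $W_x$ to $W_{wx}$, preserves the parameter, and carries $R_x$ to $R_{wx}$. By (T3) it preserves the forms $t'$. So $\tr_x$ depends only on $\pi(x)$.

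Let $U$ be a small ball about $x$, and let $x'\in U$ have stabilizer $W_x$. Restriction from $U$ to a smaller ball about $x'$ identifies $R_x$ with $R_{x'}$ as functors to the same category $\KC(W_x)$. On stalks of $\FC$ this identification is parallel transport along $Z$. By \eqref{eq:transfer} it carries $\tr_x$ to $\tr_{x'}$. This proves the first claim. The image is independent of $x$ because $Z$ is connected.

For the last claim it suffices to show that a simple module $L$ with $\Res_xL\neq0$ is not killed by $J_Z$. Choose a nonzero map $P_1\to\Res_xL$ with $P_1$ projective. By (F4), $\Ind_xP_1$ is projective and maps onto $L$. So the projective cover $P_L$ of $L$ is a summand of $\Ind_xP_1$. By (F5), $\KZ(P_L)$ is a summand of $R_x^+\KZ(P_1)$. Lemma \ref{lem:transfer} now shows that $J_Z$ contains an idempotent $e\in A$ with image $P_L$. Since $Le\neq0$, we are done.
\end{proof}

\subsection{Integration over a stratum}
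Let $Z$ have codimension $k$ and dimension $d=r-k$. The complex $R\Gamma_c(\overline Z,\FC)$ has no cohomology above degree $2d$. Since $\overline Z\smallsetminus Z$ has real dimension at most $2d-2$, its cohomology in degree $2d$ is $H^{2d}_c(Z,\FC)$. This is the space of coinvariants of the monodromy on a stalk of $\FC|_Z$.

\begin{definition}
Let $\beta_Z\colon\Se\to\one[2k]$ be the morphism obtained from Theorem \ref{thm:serre} and the composition
\[
R\Gamma_c(Y,\FC)\longrightarrow R\Gamma_c(\overline Z,\FC)\longrightarrow H_c^{2d}(Z,\FC)[-2d]\xrightarrow{\ \tr_Z\ }H^{2d}_c(Z,A)[-2d]=A[-2d].
\]
Let $\alpha_Z\colon\one[-2k]\to F$ be obtained by tensoring $\beta_Z$ with $F[-2k]$. Let $\beta_k$ and $\alpha_k$ be the sums of these maps over all strata of codimension $k$.
\end{definition}

\begin{proposition}\label{prop:eigen}
For $M\in D_k$, the cone of $\beta_k(M)\colon\Se M\to M[2k]$ lies in $D_{k+1}$. If $M$ is supported on $\overline Z$, where $Z$ has codimension $k$, then the same holds for $\beta_Z(M)$.
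\end{proposition}

\begin{proof}
The objects for which the cone lies in $D_{k+1}$ form a triangulated subcategory, so we may assume that $M\in\OC_k$. By Corollary \ref{cor:SM}, the sheaf $\FC_M$ is supported on the strata of dimension at most $d=r-k$. Therefore $\Se M$ has no cohomology above degree $-2k$, and
\[
H^{-2k}(\Se M)=\bigoplus_{\operatorname{codim}Z=k}H^{2d}_c(Z,\FC_M).
\]
On this module $\beta_Z(M)$ induces the projection to the summand indexed by $Z$, followed by the map to $M$ induced by $\Id_M\otimes\tr_Z$. Its image is $MJ_Z$. Hence $\beta_k(M)$ induces a map $b\colon H^{-2k}(\Se M)\to M$ with image $\sum_ZMJ_Z$.

We must show that $\Res_x\beta_k(M)$ is an isomorphism whenever $\dim V_x\leq k$. If $\dim V_x<k$, its source and target vanish, by Lemma \ref{lem:resS}. Suppose that $\dim V_x=k$. Then $\Res_xM$ is supported at the origin of $V_x$. By Lemma \ref{lem:resS}, and Corollary \ref{cor:SM} for $(W_x,V_x)$,
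\[
\Res_x\Se M\cong\Se_x\Res_xM\cong\Res_xM[2k].
\]
So $\Res_x\beta_k(M)$ is the shift of the map $\Res_xb$, whose source and target have the same finite length. This map is surjective by Proposition \ref{prop:transfer}. Therefore it is an isomorphism.

If $M$ is supported on $\overline Z$, only the summand indexed by $Z$ is nonzero, and the same argument applies to $\beta_Z$.
\end{proof}

\section{The diagonalization theorem}\label{sec:diag}

Put $C_k=\Cone(\alpha_k)$. Up to a shift it is the tensor product of $\Cone(\beta_k)$ with $F$. So Theorem \ref{thm:main}(1) follows from Proposition \ref{prop:eigen} and Lemma \ref{lem:resS}. It implies at once that the tensor product of the $C_k$ vanishes for one ordering of the factors. We have not shown that the cones commute, so the other orderings need an argument.

\subsection{Saturation}
Let $D^-_k\subset D^-(\OC)$ consist of the bounded above complexes with cohomology in $\OC_k$. The functors $\Se$, $F$ and $C_k$ have finite cohomological amplitude. By truncation, $F$ is therefore an autoequivalence of each $D^-_k$, and $C_k$ sends $D_k^-$ into $D^-_{k+1}$. Define a triangulated subcategory
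\[
\CC_k=\{X\in D_k^-\mid\Hom(X,X')=0\text{ for all }X'\in D^-_{k+1}\}.
\]
It is zero unless $k\in I$.

\begin{lemma}\label{lem:Ck}
Every object of $D^-(\OC)$ is a finite iterated extension of objects of the categories $\CC_k$. Each $\CC_k$ is preserved by all the $C_l$, and is killed by $C_k$.
\end{lemma}

\begin{proof}
Choose an idempotent $e\in A$ such that $\OC_{k+1}$ consists of the modules killed by $e$. For $X\in D^-_k$, the natural map $Xe\otimes^L_{eAe}eA\to X$ has its cone in $D^-_{k+1}$. Its source lies in $\CC_k$, by adjunction. The first claim follows by descending induction on $k$.

Since $F$ is an autoequivalence of $D_k^-$ and of $D_{k+1}^-$, it preserves $\CC_k$. The object $C_lX$ is the cone of a map $X[-2l]\to FX$, so $C_l$ preserves $\CC_k$ as well. Finally, $C_k$ sends $\CC_k$ into $\CC_k\cap D^-_{k+1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
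Consider a tensor product of the cones in which every $C_k$, $k\in I$, occurs. By Lemma \ref{lem:Ck} it kills each $\CC_k$, and hence all of $D^-(\OC)$. In particular it kills the right module $A$. So it is zero as a complex of bimodules.

Now fix $k\in I$. There are $X\in D_k$ and $x\in V$ with $\dim V_x=k$ and $\Res_xX\neq0$. For any such $X$ and any $l\neq k$, the object $C_lX$ lies in $D_k$. By part (1), $\Res_xC_lX$ is the cone of a map
\[
\Res_xX[-2l]\longrightarrow\Res_xFX\cong\Res_xX[-2k].
\]
A nonzero bounded complex is not isomorphic to a nontrivial shift of itself, so $\Res_xC_lX\neq0$. By induction, no tensor product of cones which omits $C_k$ is zero.
\end{proof}

\subsection{The projectors}
We use the Diagonalization Theorem of \cite[Theorem 8.1]{EH1}, which says the following. Let $F$ be an object of a monoidal homotopy category, with a saturated collection of eigenmaps $\lambda_i\to F$ indexed by a finite totally ordered set. Suppose that the scalar objects $\lambda_i$ are invertible, and that $\lambda_i\lambda_l^{-1}$ is small for $i>l$. (Small means that the direct sum and the direct product of its nonnegative powers exist and agree.) Then the eigenmaps belong to a tight diagonalization of $F$.

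\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
The bounded above derived category of finite dimensional bimodules is the homotopy category of bounded above complexes of projective bimodules. This is a monoidal homotopy category in the sense of \cite{EH1}, whose identity is a projective resolution of $A$. In it, $\one[n]$ is small for $n>0$. We order $I$ by decreasing codimension, and apply the theorem just quoted to part (2).
\end{proof}

\begin{remark}
By tightness and Lemma \ref{lem:Ck}, the projector $\PB_k$ fixes the objects of $\CC_k$ and kills $\CC_l$ for $l\neq k$. So the $\alpha_k$-eigencategory in $D^-(\OC)$ is $\CC_k$, which is equivalent to $D_k^-/D^-_{k+1}$. The bounded $\alpha_k$-eigenobjects form a nonzero Calabi--Yau category of dimension $2k$.
\end{remark}

\section{Finite generation and periodicity}\label{sec:period}

\subsection{Commuting properties}
To obtain an action of a polynomial ring we need eigenmaps which commute with $\Se$. Here it is enough to work with natural transformations of functors on $D^b(\OC)$. All shifts in this subsection are even, so they contribute no signs, and we omit them from the notation.

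For a natural transformation $\beta\colon\Se\to\Id$, define another one, $\sigma\beta$, by $(\sigma\beta)_{\Se X}=\Se(\beta_X)$.

\begin{lemma}\label{lem:sym}
The transformation $\gamma_k=\frac12(\beta_k+\sigma\beta_k)$ satisfies $\sigma\gamma_k=\gamma_k$. For $X\in D_k$, the cone of $\gamma_k(X)$ lies in $D_{k+1}$.
\end{lemma}

\begin{proof}
Write $\beta=\beta_k$. Serre duality provides traces $\Tr_X\colon\Hom(X,\Se X)\to\C$ which induce perfect pairings, and which satisfy $\Tr_{X'}(f\circ u)=\Tr_X(\Se u\circ f)$ for $u\colon X'\to X$ and $f\colon X\to\Se X'$. For $g\colon X'\to\Se X$ we get
\[
\Tr_{X'}(f\circ\beta_X\circ g)=\Tr_X\big((\sigma\beta)_{\Se X}\circ\Se g\circ f\big)=\Tr_X\big(g\circ(\sigma\beta)_{X'}\circ f\big),
\]
where the second equality is naturality. Applying this identity twice gives
\[
\Tr_{X'}(f\circ\beta_X\circ g)=\Tr_{X'}\big(f\circ(\sigma^2\beta)_X\circ g\big).
\]
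Take $g$ to be the identity and let $f$ vary. We find that $\sigma^2\beta=\beta$, which proves the first claim.

Naturality of $\beta$ with respect to the morphism $\beta_X$ gives $\beta_X\circ\Se(\beta_X)=\beta_X\circ\beta_{\Se X}$. If $X\in D_k$, then $\beta_X$ is invertible in the Verdier quotient $D^b(\OC)/D_{k+1}$. So $(\sigma\beta)_{\Se X}=\beta_{\Se X}$ in this quotient. Since $\Se$ is an autoequivalence of $D_k$, the transformations $\gamma_k$ and $\beta_k$ agree on $D_k$ modulo $D_{k+1}$. The second claim now follows from Proposition \ref{prop:eigen}.
\end{proof}

\subsection{Finite generation}

\begin{proof}[Proof of Theorem \ref{thm:fg}]
Let $\Gamma_m(M,N)$ be the part of $\Gamma(M,N)$ of degree $m$. It is finite dimensional. Let $z_k$ act on it by composition with $\gamma_k(\Se^mM)$. By naturality and Lemma \ref{lem:sym},
\[
\gamma_l(X)\circ\gamma_k(\Se X)=\gamma_k(X)\circ\Se(\gamma_l(X))=\gamma_k(X)\circ\gamma_l(\Se X).
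\]
So the $z_k$ commute. The action is clearly natural in $M$ and $N$.

We prove finite generation for $M\in D_k$ by descending induction on $k$, starting from $D_{r+1}=0$. We may assume that $k\in I$. By Lemma \ref{lem:sym} there is a distinguished triangle
\[
M'\longrightarrow\Se M\xrightarrow{\ \gamma_k(M)\ }M[2k]\longrightarrow M'[1]
\]
with $M'\in D_{k+1}$. Since $\Se^m(\gamma_k(M))=\gamma_k(\Se^mM)$, it gives exact sequences
\[
\Gamma_m(M,N)\xrightarrow{\ z_k\ }\Gamma_{m+1}(M,N)\longrightarrow\Gamma_m(M',N).
\]
The second map commutes with all the $z_l$. Thus the part of $\Gamma(M,N)/z_k\Gamma(M,N)$ of positive degree is a submodule of $\Gamma(M',N)$. By induction it is finitely generated over the Noetherian ring $\C[z_l\mid l>k]$. The theorem follows from the graded Nakayama lemma.
\end{proof}

\subsection{Periodicity maps}

\begin{corollary}\label{cor:period}
Let $k\in I$, $M\in D_k$ and $N\in D^b(\OC)$. Then
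\[
\bigoplus_i\Hom_{D^b(\OC)/D_{k+1}}(M,N[i])
\]
is a finitely generated module over the polynomial ring in the ratios $z_l/z_k$, for $l\in I$ with $l>k$. The ratio $z_l/z_k$ has degree $2(l-k)$.
\end{corollary}

\begin{proof}
Put $G=\Se[-2k]$. The transformation $\gamma_k$ gives a tower $\cdots\to G^2M\to GM\to M$ of maps which are invertible modulo $D_{k+1}$. So there is a natural map
\begin{equation}\label{eq:colim}
\varinjlim_m\Hom(G^mM,N)\longrightarrow\Hom_{D^b(\OC)/D_{k+1}}(M,N).
\end{equation}
By Corollary \ref{cor:SM}, the autoequivalence $G[-2]$ of $D_{k+1}$ is right t-exact, so its inverse is left t-exact. If $N\in D_{k+1}$, the lowest cohomological degree of $G^{-m}N$ therefore tends to infinity, and the colimit vanishes.

It follows that \eqref{eq:colim} is bijective for all $N$. Indeed, if $M_1\to M$ has its cone in $D_{k+1}$, then $G^mM\to M$ factors through $M_1$ for large $m$. This gives surjectivity. A map $G^mM\to N$ which vanishes in the quotient factors through an object of $D_{k+1}$, and so it vanishes in the colimit. This gives injectivity.

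Summing over the shifts of $N$, we identify the module in the statement with the part of $\Gamma(M,N)[z_k^{-1}]$ of degree $m=0$. Now apply Theorem \ref{thm:fg}.
\end{proof}

\begin{remark}
For $k=0$ the quotient category is the bounded derived category of the Hecke algebra. For Hecke algebras of classical type, finite generation of cohomology was proved by Linckelmann \cite{Li}.
\end{remark}

\end{document}
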